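\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\parskip\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}

\title{A short proof of the scaling limit of linearly edge-reinforced random walks on critical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the invariance principle of Andriopoulos and Archer for linearly edge-reinforced random walks on critical Galton-Watson trees in the domain of attraction of a $\gamma$-stable law, $\gamma\in(1,2]$. One Laplace transform shows that the random conductances and their inverses converge in $L^2$. This already gives uniform convergence of the Green operators, and hence convergence of the walks. No uniform control of the environment is needed, and the initial weights may follow any continuous positive profile.
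\end{abstract}

\section{Introduction}

The linearly edge-reinforced random walk (LERRW) of Coppersmith and Diaconis \cite{CD} moves on a graph whose edges carry positive weights. At each step it crosses an edge at its current position, selected with probability proportional to the weights, and that edge then gains a fixed extra weight $\Delta>0$. Pemantle \cite{Pem} observed that on a tree this process is a random walk in a random environment (RWRE) with independent Dirichlet transition probabilities.

When the initial weights are of the same order as the spatial scale, the LERRW has a diffusion limit. This was shown on the line by Lupu, Sabot and Tarr\`es \cite{LST}, and on finite variance critical Galton-Watson trees with constant initial weights by Andriopoulos \cite{And}. Andriopoulos and Archer \cite[Theorem 1.1]{AA} extended the result to stable offspring distributions and to weights depending on the height. The purpose of this paper is to give a simpler proof of their theorem.

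Let $\xi$ be a critical aperiodic offspring distribution in the domain of attraction of a $\gamma$-stable law, where $\gamma\in(1,2]$, with normalising sequence $(a_n)$. Let $T_n$ be a $\xi$-Galton-Watson tree conditioned to have $n$ vertices, with root $O_n$, and put $b_n=n/a_n$. Then $b_n^{-1}T_n$ converges in distribution to the compact stable tree $\T$, whose root we call $O$. For a vertex $x$, write $|x|$ for its graph distance from $O_n$ \emph{divided by} $b_n$, and $\pa{x}$ for its parent. We fix a continuous function $w:[0,\infty)\to(0,\infty)$ and take the initial weights
\begin{equation}\label{eq:weights}
\alpha^{(n)}_{\{\pa{x},x\}}=b_n\,w(|x|).
\end{equation}
The weights of \cite{AA} are those given by $w(h)=(1+h)^{\alpha}$ with $\alpha\le1$.

\begin{theorem}\label{thm:main}
Fix $\Delta>0$, and let $X^{(n)}$ be the discrete-time LERRW on $T_n$ started at $O_n$, with initial weights \eqref{eq:weights} and reinforcement parameter $\Delta$. Given $T_n$, let $P_n$ be the law of $(X^{(n)}_{\lfloor 2n^2a_n^{-1}t\rfloor})_{t\ge0}$, regarded as a process in $b_n^{-1}T_n$. Then
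\[
\big(b_n^{-1}T_n,\,P_n\big)\xrightarrow{(d)}\big(\T,\,P_O\big),
\]
jointly for the Gromov-Hausdorff topology and for weak convergence of laws on Skorohod-$J_1$ path space. Here $P_O$ is the law, given $\T$, of the diffusion in a Gaussian potential defined in Section \ref{sec:candidate}.
\end{theorem}

The joint convergence is made precise in Section \ref{sec:topology}. For the weights of \cite{AA}, the law $P_O$ is the one constructed there.

The proof in \cite{AA} first establishes uniform convergence of the potential of the RWRE. This uses a martingale central limit theorem, Chernoff bounds, Kolmogorov's criterion and a H\"older estimate for the discrete trees due to Marzouk \cite{Mar}. It then derives Gromov-Hausdorff-Prokhorov convergence of the resistance metrics and speed measures, applies Croydon's invariance principle for resistance forms \cite{Cro}, and passes from continuous to discrete time.

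We keep Pemantle's representation but avoid all of these steps. To control the resistance metric one has to control every branch of the tree at once. The Green operator, on the other hand, only involves an \emph{average} over branches. In contour coordinates it is an integral of a ratio of two conductances over part of a fixed rectangle, and the starting point affects only the region of integration; see \eqref{eq:kernel}. Convergence of the environment in $L^2$ therefore implies uniform convergence of the Green operators, and this is the hypothesis of the classical Trotter-Kurtz theorem for discrete-time chains. In turn, convergence in $L^2$ requires only finite-dimensional distributions and one-point moments, both of which can be read from one Laplace transform.

Several ingredients come from earlier work. The form of the limit is that of \cite{LST,And,AA}, and digamma computations for this environment appear in \cite{Tak,AA}. Green kernels were used to identify limits of random walks by Athreya, L\"ohr and Winter \cite{ALW} and by Croydon \cite{Cro}, and recently to obtain rates by Oishi \cite{Ois}; these works assume convergence of the underlying measured resistance spaces. The passage from finite-dimensional to $L^p$ convergence goes back to Grinblat \cite{Gri} and Cremers and Kadelka \cite{CK}, and we prove the case that we need. Our contribution is the reduction of the invariance principle to $L^2$ convergence (Proposition \ref{prop:walk}). We do not reprove the uniform convergence of the potential, or the long-time asymptotics, obtained in \cite{AA}.

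The main notation is collected below. Objects attached to $T_n$ carry an index $n$.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$H$, $m$ & function coding $\T$, and its minimum between two times\\
$p(u)$ & point of $\T$ visited at contour time $u$\\
$q(u,h)$ & ancestor of $p(u)$ at height $\min\{h,H(u)\}$\\
$U$, $c$ & potential and conductance\\
$R$, $\nu$, $G$ & resistance metric, speed measure and Green operator\\
$\tilde P_c$ & law of the diffusion in the fixed environment $c$\\
$P_O$ & average of $\tilde P_c$ over the environment\\
\hline
\end{tabular}
\end{center}

\subsection{Organisation}
Section \ref{sec:prelim} recalls the coding of trees and states the two limit theorems that we quote. Section \ref{sec:rwre} describes the discrete environment and the limiting diffusion. In Section \ref{sec:limit} we prove convergence of the environment, then of the walks, and deduce Theorem \ref{thm:main}. The Appendix contains a computation with gamma variables.

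\section{Preliminaries}\label{sec:prelim}

\subsection{Trees coded by functions}
Let $H:[0,1]\to[0,\infty)$ be continuous and not identically zero, with $H(0)=H(1)=0$. Write $m(s,u)$ for the minimum of $H$ between $s$ and $u$, and set
\[
d(s,u)=H(s)+H(u)-2m(s,u).
\]
Identifying times at distance zero gives a compact real tree $(\T,d)$, with projection $p:[0,1]\to\T$ and root $O=p(0)$; see \cite[Section 2]{DLG}. Let $\mu$ be the image of Lebesgue measure under $p$, and let $\lambda$ be the length measure on $\T$. We write $|x|=d(O,x)$, we write $x\preceq y$ if $x$ lies on the segment $[O,y]$, and we denote the most recent common ancestor of $x$ and $y$ by $x\wedge y$.

For $u\in[0,1]$ and $h\ge0$, let $q(u,h)$ be the ancestor of $p(u)$ at height $\min\{h,H(u)\}$. The map $q$ is continuous, and
\begin{equation}\label{eq:mrca}
|q(u,h)\wedge q(u',h')|=\min\{h,h',m(u,u')\}.
\end{equation}

\subsection{Critical Galton-Watson trees and stable trees}
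The sequence $(a_n)$ is chosen so that, for independent $\xi_i$ with law $\xi$, the variables $a_n^{-1}(\xi_1+\dots+\xi_n-n)$ converge in distribution to a variable $Z$ with $\E e^{-tZ}=e^{t^{\gamma}}$ for $t\geq 0$. In particular $b_n\to\infty$.

Replace each edge of $T_n$ by a segment of length $1/b_n$, and call the resulting real tree $\T_n$. Let $p_n:[0,1]\to\T_n$ be its contour exploration at constant speed, which crosses each of the $n-1$ edges twice, and let $H_n(u)=|p_n(u)|$. Then $H_n$ codes $\T_n$, and we define $m_n,d_n,q_n$ from it as above. For $x\in\T_n$, let $\lceil x\rceil$ be $x$ if $x$ is a vertex, and otherwise the endpoint of its edge that is further from the root.

\begin{theorem}[{Duquesne \cite[Theorem 3.1]{Duq}}]\label{thm:duq}
In $C([0,1])$ we have $H_n\xrightarrow{(d)}H$, where $H$ is the normalised excursion of the $\gamma$-stable height process.
\end{theorem}

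The stable tree $\T$ is by definition the tree coded by this $H$.

\subsection{Topology}\label{sec:topology}
The map $p(s)\mapsto d(s,\cdot)$ is an isometric embedding of $\T$ into the Polish space $F=C([0,1])$. We embed each $\T_n$ in the same way. If $\delta_n=\|H_n-H\|_\infty$, then
\begin{equation}\label{eq:close}
\|m_n-m\|_\infty\le\delta_n,\qquad \sup_{s}\|p_n(s)-p(s)\|_F=\|d_n-d\|_\infty\le4\delta_n.
\end{equation}
For a metric space $K$, let $\D(K)$ be the space of c\`adl\`ag paths $[0,\infty)\to K$ with the $J_1$ topology. We prove Theorem \ref{thm:main} with the trees regarded as compact subsets of $F$ under the Hausdorff distance, and with $P_n,P_O$ regarded as probability measures on $\D(F)$. Hausdorff convergence in $F$ implies Gromov-Hausdorff convergence.

\subsection{Convergence of Markov chains}
We use the following textbook form of the Trotter-Kurtz theorem.

\begin{theorem}[{\cite[Theorems 1.6.5 and 4.2.12]{EK}}]\label{thm:TK}
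Let $X$ be a Feller process on a compact metric space $K$, started at $o$, with generator $A$ in $C(K)$. For each $n$, let $Z^n$ be a Markov chain on a finite set $V_n$ with transition operator $Q_n$, and let $\iota_n:V_n\to K$ satisfy $\iota_n(Z^n_0)=o$. Let $N_n\to\infty$. Suppose that for each $f$ in the domain of $A$ there are functions $f_n:V_n\to\R$ with
\[
\|f_n-f\circ\iota_n\|_\infty\to0,\qquad \|N_n(Q_nf_n-f_n)-(Af)\circ\iota_n\|_\infty\to0.
\]
Then $(\iota_n(Z^n_{\lfloor N_nt\rfloor}))_{t\ge0}$ converges in distribution to $X$ in $\D(K)$.
\end{theorem}

\section{The LERRW as a RWRE, and its continuum analogue}\label{sec:rwre}

\subsection{Random conductances}\label{sec:cond}
Given a positive function $c_n$ on the vertices of $T_n$, we give the edge $\{\pa{x},x\}$ the conductance $c_n(\pa{x},x)=c_n(x,\pa{x})=c_n(x)$. The value at the root plays no role. We extend $c_n$ to $\T_n$ by $c_n(x)=c_n(\lceil x\rceil)$. Let $Z^n$ be the chain started at $O_n$ that jumps with probabilities proportional to the conductances, and let $\tilde P_{n,c_n}$ be the law of $(Z^n_{\lfloor2nb_nt\rfloor})_{t\ge0}$. Note that $2nb_n=2n^2a_n^{-1}$.

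For $x\ne O_n$ put $\theta_x=b_nw(|x|)/(2\Delta)$, and take independent gamma variables
\[
W_x^+\sim\Gamma(\theta_x,1),\qquad W_x^-\sim\Gamma(\theta_x+\tfrac12,1).
\]
Pemantle's representation \cite[Section 3]{Pem} states that the LERRW has the averaged law of the chain which jumps from $x$ to a child $y$ with probability proportional to $W_y^+$, and to $\pa{x}$ (if $x\ne O_n$) with probability proportional to $W_x^-$. The reason is that the walk can only return to $x$ along the edge by which it left. The exits from $x$ thus form a P\'olya urn with increment $2\Delta$, in which the parent edge starts with an extra $\Delta$, and such an urn is a Dirichlet mixture of i.i.d.\ sequences.

Define
\begin{equation}\label{eq:cn}
U_n(x)=\sum_{O_n\prec y\preceq x}\log\frac{W_y^-}{W_y^+},\qquad
\zeta_n(x)=\frac{2\Delta}{b_n}W_x^-,\qquad c_n(x)=\zeta_n(x)e^{-U_n(x)},
\end{equation}
where the sum is over vertices and $\zeta_n(O_n)=w(0)$. Each summand uses the two variables of a single edge, so all the summands are independent. If $y$ is a child of $x$, then $c_n(y)=2\Delta b_n^{-1}W_y^+e^{-U_n(x)}$. The conductances around $x$ are therefore in the required proportions, and
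\begin{equation}\label{eq:mix}
P_n=\E\big[\tilde P_{n,c_n}\big].
\end{equation}
Here and below, $\E$ averages over the environment with the tree held fixed.

\subsection{The limiting diffusion}\label{sec:candidate}
For a continuous function $c:\T\to(0,\infty)$, set
\[
R(x,y)=\int_{[x,y]}\frac{d\lambda}{c},\qquad d\nu=c\,d\mu.
\]
The metric $R$ is bi-Lipschitz equivalent to $d$, so $(\T,R)$ is a compact real tree, and $\nu$ is finite with full support. Let $X$ be the diffusion associated with the resistance metric $R$ and the measure $\nu$, and let $\tilde P_c$ be its law when started at $O$. We only use that $X$ is a conservative strong Markov process with continuous paths which satisfies the occupation formula
\begin{equation}\label{eq:occ}
E_x\int_0^{\tau_z}g(X_t)\,dt=\int_{\T}\frac{R(x,z)+R(y,z)-R(x,y)}{2}\,g(y)\,\nu(dy)
\end{equation}
for all $x,z\in\T$ and bounded measurable $g$, where $\tau_z$ is the hitting time of $z$. See \cite[Proposition 1.9]{AEW} or \cite[Section 2.3]{ALW}. Those papers put a factor $\frac12$ in the Dirichlet form, so in their terminology $X$ has speed measure $\nu/2$. Our normalisation is that of the resistance form, by which the limit is defined in \cite{AA}.

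Now let $S(h)=\Delta\int_0^h w(r)^{-1}dr$. Given the stable tree $\T$, let $U$ be the Gaussian process with
\[
\E U(x)=S(|x|),\qquad \operatorname{Cov}(U(x),U(y))=4S(|x\wedge y|).
\]
The variance of $U(x)-U(y)$ is at most a constant times $d(x,y)$, and the covering numbers of $\T$ grow polynomially. So $U$ has a continuous version for almost every $\T$, by Dudley's criterion \cite[Sections 5 and 6]{DLG}. The limit in Theorem \ref{thm:main} is
\begin{equation}\label{eq:c}
P_O=\E\big[\tilde P_c\big],\qquad\text{where } c(x)=w(|x|)e^{-U(x)}.
\end{equation}

\begin{remark}
For $w(h)=(1+h)^\alpha$ we have $S(h)=\frac{\Delta}{1-\alpha}[(1+h)^{1-\alpha}-1]$ if $\alpha<1$, and $S(h)=\Delta\log(1+h)$ if $\alpha=1$. The centred part of $U$ is then the field denoted in \cite{AA} by $\sqrt{4\Delta/(1-\alpha)}\,\phi^{(\alpha)}$, respectively $\sqrt{4\Delta}\,\phi^{(1)}$. Hence $R$ and $\nu$ are exactly their $R_\phi$ and $\nu_\phi$.
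\end{remark}

\begin{lemma}\label{lem:gen}
For each continuous $c>0$, the process $X$ is Feller. Every $f$ in the domain of its generator $A$ satisfies
\begin{equation}\label{eq:poisson}
\int Af\,d\nu=0,\qquad f(x)=f(O)-\int R(O,x\wedge y)\,Af(y)\,\nu(dy).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\Pi_t)$ be the semigroup of $X$ and $(J_\kappa)_{\kappa>0}$ its resolvent. For bounded measurable $g$, the strong Markov property at $\tau_z$ and \eqref{eq:occ} give
\[
|J_\kappa g(x)-J_\kappa g(z)|\le2\|g\|_\infty E_x\tau_z\le2\|g\|_\infty\,\nu(\T)R(x,z).
\]
Thus $J_\kappa g$ and $\Pi_tJ_\kappa g=J_\kappa\Pi_tg$ are continuous. Moreover $\|\Pi_tJ_\kappa g-J_\kappa g\|_\infty\le2t\|g\|_\infty$. For continuous $g$ we have $\kappa J_\kappa g\to g$ boundedly and pointwise as $\kappa\to\infty$, hence weakly in $C(\T)$. By the Hahn-Banach theorem the functions $J_\kappa g$ span a dense subspace of $C(\T)$, and the Feller property follows.

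By Dynkin's formula, $f(z)-f(x)$ equals \eqref{eq:occ} with $g=Af$. Taking $z=O$ gives the second identity. Adding the formulas for $(x,z)$ and $(z,x)$ gives $R(x,z)\int Af\,d\nu=0$, and so the first.
\end{proof}

\section{Scaling limit of the environment and of the LERRW}\label{sec:limit}

By Theorem \ref{thm:duq} and Skorohod's representation theorem, we may assume that $\delta_n=\|H_n-H\|_\infty\to0$ almost surely. We fix a realisation of the trees for which this holds and for which $U$ has a continuous version. Let
\[
L=1+\sup_n\|H_n\|_\infty,\qquad \Lambda=[0,1]\times[0,L].
\]
We record conductances $c_n$ on $T_n$ and $c$ on $\T$ as functions on this one rectangle:
\[
Y_n=\Big(c_n\circ q_n,\ \frac1{c_n\circ q_n}\Big),\qquad Y=\Big(c\circ q,\ \frac1{c\circ q}\Big).
\]
Theorem \ref{thm:main} will follow from the next two propositions.

\begin{prop}\label{prop:env}
For the random conductances \eqref{eq:cn} and \eqref{eq:c}, we have $Y_n\xrightarrow{(d)}Y$ in $L^2(\Lambda;\R^2)$.
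\end{prop}

\begin{prop}\label{prop:walk}
Let $c_n$ be deterministic conductances on $T_n$, and let $c:\T\to(0,\infty)$ be continuous. If $Y_n\to Y$ in $L^2(\Lambda;\R^2)$, then $\tilde P_{n,c_n}\to\tilde P_c$ weakly on $\D(F)$.
\end{prop}

\subsection{Convergence of the environment}

We need one elementary estimate, which is proved in the Appendix.

\begin{claim}\label{claim:gamma}
Let $W^+\sim\Gamma(\theta,1)$ and $W^-\sim\Gamma(\theta+\frac12,1)$ be independent. As $\theta\to\infty$, uniformly for $s$ in compact subsets of $\R$,
\[
\log\E\big[(W^-/W^+)^s\big]=\frac{s^2+s/2}{\theta}+O(\theta^{-2}).
\]
\end{claim}

\begin{proof}[Proof of Proposition \ref{prop:env}]
\textbf{Step 1: the Laplace transform.} Fix $s_1,\dots,s_k\in\R$. For vertices $x_1,\dots,x_k$ of $T_n$, put $\sigma_y=\sum_is_i\one\{y\preceq x_i\}$. At most $kLb_n$ of the $\sigma_y$ with $y\neq O_n$ are non-zero, and all the $\theta_y$ are of order $b_n$. By independence and Claim \ref{claim:gamma},
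\[
\log\E\exp\Big(\sum_is_iU_n(x_i)\Big)=\sum_{y\ne O_n}\frac{\sigma_y^2+\sigma_y/2}{\theta_y}+O(b_n^{-1}).
\]
The Riemann sum $\sum_{O_n\prec y\preceq x}\theta_y^{-1}$ equals $2S(|x|)+o(1)$, uniformly in $x$. Expanding $\sigma_y$ and $\sigma_y^2$, we obtain
\begin{equation}\label{eq:laplace}
\log\E\exp\Big(\sum_is_iU_n(x_i)\Big)=\sum_is_iS(|x_i|)+2\sum_{i,j}s_is_jS(|x_i\wedge x_j|)+o(1),
\end{equation}
uniformly in $x_1,\dots,x_k$. Also $\E[(W_x^-)^\ell]=\Gamma(\theta_x+\frac12+\ell)/\Gamma(\theta_x+\frac12)\sim\theta_x^\ell$ for each fixed $\ell\in\mathbb Z$. So, uniformly in $x$,
\begin{equation}\label{eq:zeta}
\E[\zeta_n(x)^\ell]=w(|x|)^\ell+o(1).
\end{equation}

\textbf{Step 2: marginals and moments.} Given $z_1,\dots,z_k\in\Lambda$, take $x_i=\lceil q_n(z_i)\rceil$. Rounding changes the height of a common ancestor by at most $1/b_n$. Hence \eqref{eq:mrca} and \eqref{eq:close} give $|x_i\wedge x_j|\to|q(z_i)\wedge q(z_j)|$ for all $i,j$, including $i=j$. The right-hand side of \eqref{eq:laplace} then converges to the log-Laplace transform of the Gaussian vector $(U(q(z_i)))_{i\le k}$, and so $(U_n(x_i))_{i\le k}$ converges in distribution to this vector. By \eqref{eq:zeta} with $\ell=1,2$, we have $\zeta_n(x_i)\to w(|q(z_i)|)$ in probability. Therefore the finite-dimensional distributions of $Y_n$ converge to those of $Y$.

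Next, use \eqref{eq:laplace} with $k=1$ and $s_1=\pm8$, together with \eqref{eq:zeta} with $\ell=\pm8$. The Cauchy-Schwarz inequality gives constants $C,n_0$ such that
\begin{equation}\label{eq:mom}
\E|Y_n(z)|^4\le C\qquad\text{for all }z\in\Lambda,\ n\ge n_0.
\end{equation}
The same bound holds for $Y$, by Fatou's lemma.

\textbf{Step 3: convergence in $L^2$.} Let $r_j:\Lambda\to\Lambda$ round each point to a finite grid of mesh at most $1/j$. By Step 2, $Y_n\circ r_j\xrightarrow{(d)}Y\circ r_j$ in $L^2(\Lambda;\R^2)$ for each $j$. By \eqref{eq:mom} the variables $|Y_n(z)-Y_n(r_j(z))|^2$ are uniformly integrable, so bounded convergence gives
\[
\lim_{n\to\infty}\E\|Y_n-Y_n\circ r_j\|_2^2=\int_\Lambda\E|Y(z)-Y(r_j(z))|^2\,dz=\E\|Y-Y\circ r_j\|_2^2.
\]
This tends to zero as $j\to\infty$, since $Y$ is continuous and satisfies \eqref{eq:mom}. The standard approximation theorem for weak convergence \cite[Theorem 3.2]{Bil} now yields $Y_n\xrightarrow{(d)}Y$.
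\end{proof}

\subsection{Convergence of the walks}

\begin{proof}[Proof of Proposition \ref{prop:walk}]
Define $R_n(x,y)=\int_{[x,y]}c_n^{-1}d\lambda$ on $\T_n$. For bounded measurable $g:[0,1]\to\R$ and $x\in\T_n$, let
\[
G_ng(x)=\int_0^1R_n(O_n,x\wedge p_n(u))\,c_n(p_n(u))\,g(u)\,du,
\]
and define $G$ on $\T$ by the same formula without the index $n$.

\textbf{Step 1: the Green operators converge uniformly.} The segment from $O_n$ to $p_n(s)\wedge p_n(u)$ is parametrised by $h\mapsto q_n(u,h)$ for $0\le h\le m_n(s,u)$. Hence
\begin{equation}\label{eq:kernel}
G_ng(p_n(s))=\int_0^1\int_0^{m_n(s,u)}k_n(u,h)\,g(u)\,dh\,du,\qquad k_n(u,h)=\frac{c_n(p_n(u))}{c_n(q_n(u,h))}.
\end{equation}
The same formula holds for $G$, with a bounded kernel $k$. For $h\in[L-1,L]$ we have $q_n(u,h)=p_n(u)$ and $q(u,h)=p(u)$, so the hypothesis implies that $c_n\circ p_n\to c\circ p$ in $L^2([0,1])$. Thus $k_n$ is a product of two sequences that converge in $L^2(\Lambda)$, and $k_n\to k$ in $L^1(\Lambda)$. Since $|m_n-m|\le\delta_n$,
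\begin{equation}\label{eq:green}
\sup_s|G_ng(p_n(s))-Gg(p(s))|\le\|g\|_\infty\big(\|k_n-k\|_1+\delta_n\|k\|_\infty\big)\longrightarrow0.
\end{equation}

\textbf{Step 2: the discrete generator applied to $G_ng$.} For a vertex $x$, let $\chi_x(y)=(1-b_nd_n(x,y))^+$ be the tent function at $x$. For every $y\in\T_n$,
\begin{equation}\label{eq:tent}
\sum_{x'\sim x}b_nc_n(x,x')\big[R_n(O_n,x'\wedge y)-R_n(O_n,x\wedge y)\big]=\one\{x=O_n\}-\chi_x(y).
\end{equation}
Indeed, the term indexed by $x'$ is the fraction of the edge $\{x,x'\}$ covered by $[O_n,y]$, with a plus sign if $x'$ is a child of $x$ and a minus sign if it is the parent. Suppose that $[O_n,y]$ ends after covering a fraction $t\in(0,1]$ of the edge $\{\pa{v},v\}$. The sum is then $-t$ at $x=v$, it is $\one\{x=O_n\}-(1-t)$ at $x=\pa{v}$, and it is $\one\{x=O_n\}$ at every other vertex. This is \eqref{eq:tent}. If $y=O_n$, both sides vanish.

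Introduce the measure $\rho_n(du)=c_n(p_n(u))\,du$ on $[0,1]$. The contour spends time $1/(n-1)$ on each edge, so
\[
\int\chi_x\circ p_n\,d\rho_n=\frac1{2(n-1)}\sum_{x'\sim x}c_n(x,x').
\]
Put $y=p_n(u)$ in \eqref{eq:tent}, integrate against $g\,d\rho_n$, and divide by the last display. Writing $Q_n$ for the transition operator of $Z^n$, we find that whenever $\int g\,d\rho_n=0$,
\begin{equation}\label{eq:avg}
-2(n-1)b_n\,(Q_n-I)G_ng(x)=\frac{\int g\cdot(\chi_x\circ p_n)\,d\rho_n}{\int\chi_x\circ p_n\,d\rho_n}.
\end{equation}

\textbf{Step 3: conclusion.} For each vertex $x$, let $s_x$ be the first time with $p_n(s_x)=x$, and put $\iota_n(x)=p(s_x)$. In particular $\iota_n(O_n)=O$. Take $f$ in the domain of $A$ and set $g=(Af)\circ p$. Lemma \ref{lem:gen} says that $f=f(O)-Gg$, and it also shows that
\[
\beta_n:=\frac{\int g\,d\rho_n}{\rho_n([0,1])}\longrightarrow\frac{\int Af\,d\nu}{\nu(\T)}=0.
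\]
Define $f_n=f(O)-G_n(g-\beta_n)$ on the vertices of $T_n$. By \eqref{eq:green} and the bound $|G_n1|\le\|k_n\|_1$, we have $\|f_n-f\circ\iota_n\|_\infty\to0$.

By \eqref{eq:avg}, the quantity $2(n-1)b_n(Q_n-I)f_n(x)+\beta_n$ is a weighted average of $Af(p(u))$ over times $u$ with $d_n(p_n(u),x)\le1/b_n$. For these times, \eqref{eq:close} gives $d(p(u),\iota_n(x))\le1/b_n+4\delta_n$. As $Af$ is uniformly continuous and $n/(n-1)\to1$, it follows that
\[
\|2nb_n(Q_nf_n-f_n)-(Af)\circ\iota_n\|_\infty\to0.
\]
By Theorem \ref{thm:TK}, the law of $(\iota_n(Z^n_{\lfloor2nb_nt\rfloor}))_{t\ge0}$ converges to $\tilde P_c$. Finally, \eqref{eq:close} gives $\|\iota_n(x)-x\|_F\le4\delta_n$ for every vertex $x$, so the same is true without $\iota_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keep the realisation of the trees fixed at the start of this section. By \eqref{eq:close}, the vertex set of $\T_n$ is within Hausdorff distance $4\delta_n+1/b_n$ of $\T$ in $F$.

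The $L^2$ class of $Y_n$ determines the edge conductances $c_n$, and that of $Y$ determines the continuous function $c$. By Proposition \ref{prop:env} and Skorohod's representation theorem, we can therefore couple the environments so that $Y_n\to Y$ in $L^2(\Lambda;\R^2)$ almost surely. Proposition \ref{prop:walk} then gives $\tilde P_{n,c_n}\to\tilde P_c$ almost surely. Taking expectations, and using \eqref{eq:mix}, \eqref{eq:c} and bounded convergence, we obtain $P_n\to P_O$ weakly on $\D(F)$.

Thus $(b_n^{-1}T_n,P_n)\to(\T,P_O)$ for almost every realisation of the coupled trees, which implies the joint convergence in distribution.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Claim \ref{claim:gamma}]
Let $\psi=\Gamma'/\Gamma$ be the digamma function. For $|s|<\theta$,
\[
\log\E\big[(W^-/W^+)^s\big]=\log\frac{\Gamma(\theta+\frac12+s)\,\Gamma(\theta-s)}{\Gamma(\theta+\frac12)\,\Gamma(\theta)}
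=\int_0^s\int_{-r}^{r+1/2}\psi'(\theta+v)\,dv\,dr.
\]
Since $\psi'(t)=\sum_{j\ge0}(t+j)^{-2}$ lies between $t^{-1}$ and $t^{-1}+t^{-2}$, the integrand is $\theta^{-1}+O(\theta^{-2})$, uniformly for bounded $v$. The claim follows from $\int_0^s(2r+\frac12)\,dr=s^2+s/2$.
\end{proof}

\end{document}
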